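\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\diam}{\operatorname{diam}}
\begin{document}

\title{$q$-breathers in large multidimensional Discrete Nonlinear
Schr\"odinger lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
$q$-breathers are time-periodic orbits of a nonlinear lattice which
are localized around one linear normal mode. For the discrete
nonlinear Schr\"odinger (DNLS) lattice with $N^d$ sites, their
existence has been proved for nondegenerate seed modes, and for a
range of nonlinearity with no control in $N$. For $d\ge2$ almost all
modes are degenerate. We prove that in every dimension all modes,
except a fraction $1/\ln N$, seed exact $q$-breathers for
$|g|\le(\ln N)^{-a}$, where $g$ is the product of nonlinearity strength
and norm density. The values of $g$ which have to be left out have
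measure at most $N^{-\ln N}$. The solutions are exponentially
localized in the whole normal mode space: the $n$-th harmonics are
bounded by $|g|^{(1-\eta)n}$, for any prescribed $\eta>0$. We also
prove, for every $N$, that a mode whose wave numbers all lie on the
same side of $\pi/2$ continues uniquely to weak nonlinearity, however
degenerate it is. Some other modes do not continue at all.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The numerical experiment of Fermi, Pasta and Ulam (FPU) \cite{fpu}
showed that an anharmonic chain can keep its energy in a few normal
modes for a very long time. Flach, Ivanchenko and Kanakov \cite{QB}
traced this behaviour to exact periodic orbits, the $q$-breathers,
which grow out of single normal modes and decay exponentially in mode
space. Such orbits were then studied in two- and three-dimensional FPU
lattices \cite{FPU2d3d}, and a scaling transformation was found which
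maps a solution of a small lattice to solutions of larger ones
\cite{Scaling}. Later work examined resonances in their tails
\cite{Penati}, bifurcations at resonances \cite{Karve}, and weak
disorder \cite{Disorder}.

Mishagin, Flach, Kanakov and Ivanchenko \cite{MFKI} carried the concept
over to the DNLS equation on a cubic lattice of side $N$ and dimension
$d$. They proved by the implicit function theorem that a mode with a
simple frequency continues to sufficiently weak nonlinearity. They
also obtained the localization length from formal perturbation theory
and from numerical solutions. For the infinite chain, related standing
waves were studied in Ref.~\cite{SW}.

\subsection{Motivation}

Two difficulties arise for $d\ge2$. The first is degeneracy. A
permutation of the components of a mode vector preserves its
frequency, so the proof of Ref.~\cite{MFKI} applies to at most $N$ of
the $N^d$ modes. The degenerate single-mode case was treated there
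numerically, and its proof was left open. Bifurcation from multiple
eigenvalues is understood for the continuous Laplacian
\cite{MP,CF}, provided that a reduced problem is nondegenerate. On a
lattice, that nondegeneracy has to be established.

The second difficulty is the size of the system. The band contains
$N^d$ frequencies, while the nonlinear frequency shift is proportional
to $g$, the nonlinearity strength times the norm density. Once
$|g|\gg N^{-d}$, the shift typically spans many linear frequencies, and
the gap around the seed frequency no longer protects the solution. The
scaling of Ref.~\cite{Scaling} does not resolve this, because it reaches
only seeds which are copies of modes of a small lattice.

The closest rigorous result known to us is due to Wang \cite{Wang}. She
constructed spatially quasi-periodic standing waves of the continuous
equation on $\mathbb R^d$, for a Cantor set of wave numbers. There the
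wave numbers are free parameters, which are used to avoid resonances,
and the amplitude does not have to shrink with a volume. In a finite
lattice the wave numbers are rational multiples of $\pi$, exact
resonances are forced by symmetry, and $g$ is the only continuous
parameter.

\subsection{Aim}

We treat both difficulties. Our main result, Theorem \ref{main}, gives
exact and exponentially localized $q$-breathers for almost all seed
modes and almost all $|g|\le(\ln N)^{-a}$. The total norm may thus be
extensive up to a power of $\ln N$. Theorem \ref{weak} deals with weak
nonlinearity in a lattice of any size.

The splitting into resonant and nonresonant modes follows the method of
Craig and Wayne \cite{CW} and Bourgain \cite{Bourgain}. Cartan's
estimate was used for multidimensional quasi-periodic operators in
Ref.~\cite{BGS}, and determinants were used to bound the number of
resonant sites by Shi and Wang \cite{ShiWang}. What we add is a way to
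control all resonances by varying $g$ alone. It rests on a parity
property of the mode coupling, and on a lower bound for frequency gaps
which we derive from a theorem of Habegger \cite{Habegger}.

Section \ref{Model} sets up the model and states the two theorems.
Section \ref{existence} proves the one on weak nonlinearity. In section
\ref{resonances} we count resonances, and in section \ref{perturbation}
we construct an approximate profile. Section \ref{large} turns it into
an exact solution. Section \ref{discussion} discusses the results and
their limits.

\section{Model}
\label{Model}

We study
\begin{equation}\label{dnls}
 i\dot\psi_n=\sum_{n'\sim n}\psi_{n'}+\mu|\psi_n|^2\psi_n ,
 \qquad n\in\{1,\dots,N\}^d ,
\end{equation}
where the sum runs over nearest neighbours and $\psi=0$ outside the
cube. Put $L=N+1$. The normal modes and their frequencies are
\begin{equation}
 s_p(n)=\prod_{i=1}^d\sin\frac{\pi p_in_i}{L},\qquad
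 \omega_p=-2\sum_{i=1}^d\cos\frac{\pi p_i}{L},\qquad
 p\in\{1,\dots,N\}^d .
\end{equation}
The $s_p$ are orthogonal, with $\sum_ns_p(n)^2=(L/2)^d$. All matrices
below refer to this basis, and $u_p$ is the coefficient of $s_p$ in a
lattice function $u$.

Let $b=L^{-d}\sum_n|\psi_n|^2$ be the norm density, and let $g=\mu b$.
The ansatz $\psi_n=(2^db)^{1/2}u(n)e^{i\Omega t}$ with real $u$ gives
\begin{equation}\label{stat}
 (H-\Omega)u=2^dg\,u^3,\qquad \sum_pu_p^2=1 ,
\end{equation}
where $Hs_p=\omega_ps_p$. Thus $u_p^2$ is the fraction of the norm
carried by mode $p$.

Fix a seed mode $q$, with wave numbers $k_i=\pi q_i/L$. We write
\[
 D=H-\omega_q,\qquad D_p=\omega_p-\omega_q,\qquad Z=\{p:D_p=0\}.
\]
The formulas for $s_j$ and $\omega_j$ make sense for any
$j\in\mathbb Z^d$. If some $j_i$ is divisible by $L$, then $s_j=0$.
Otherwise there is a unique mode $[j]$ with
$[j]_i\equiv\pm j_i\pmod{2L}$ for all $i$, and then $s_j=\pm s_{[j]}$
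and $\omega_j=\omega_{[j]}$. For $m\in\mathbb Z^d$ put
$mq=(m_1q_1,\dots,m_dq_d)$ and $|m|=\max_i|m_i|$. The distance in the
network of mode interactions is
\begin{equation}
 \rho(p,p')=\min\{|m|:\ p'=[p+2mq]\},\qquad \rho(p)=\rho(q,p).
\end{equation}
It is symmetric, obeys the triangle inequality, and may be infinite.
The modes with $\rho(p)\le n$ are the harmonics $[(2m+1)q]$ with
$0\le m_i\le n$, reflections at the band edges included. These are the
modes which $n$ orders of perturbation theory can reach.

\begin{theorem}\label{weak}
(a) Let $d$ and $N$ be arbitrary. Suppose that all $k_i<\pi/2$, or that
all $k_i>\pi/2$. Then for small $|g|$ there is a real analytic family
of solutions of (\ref{stat}) with $u=s_q$ at $g=0$. It contains every
solution with small $g\ne0$ and with $u$ close to $s_q$.

(b) Let $d=2$ and $q=(j,L-j)$ with $j\ne L/3,\,L/2,\,2L/3$. Then no
sequence of solutions with $g\ne0$, $g\to0$ converges to $s_q$.
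\end{theorem}

\begin{theorem}\label{main}
Let $d\ge2$ and $0<\eta<1$. There are $a$ and $N_0$, depending only on
$d$ and $\eta$, such that the following holds for $N\ge N_0$ and for
all but at most $N^d/\ln N$ seeds $q$. There is a set
$E_q\subset\mathbb R$ of measure at most $N^{-\ln N}$ such that, whenever
\[
 |g|\le(\ln N)^{-a},\qquad g\notin E_q ,
\]
equation (\ref{stat}) has a real solution with $u_p=0$ for
$\rho(p)=\infty$ and
\begin{equation}\label{loc}
 \sum_{0<\rho(p)<\infty}|u_p|\,|g|^{-(1-\eta)\rho(p)}\le1,\qquad
 \left|\Omega-\omega_q+(3/2)^dg\right|\le|g|^{2-\eta}.
\end{equation}
The third harmonic along the $i$-th axis, $p=[q+2q_ie_i]$, has amplitude
\begin{equation}\label{third}
 |u_p|=\frac{(3/2)^{d-1}|g|}{16\sin^2k_i\,|\cos k_i|}+O(|g|^{2-\eta}).
\end{equation}
The conclusion of Theorem \ref{weak}(a) also holds for these seeds.
\end{theorem}

By (\ref{third}), the exponent $1-\eta$ in (\ref{loc}) cannot be
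replaced by a number larger than one.

\section{Proof of existence for degenerate seed modes and weak
nonlinearity}
\label{existence}

\subsection{A parity property of the mode coupling}

To first order in $g$, the linearization of (\ref{stat}) at the seed is
$D+gW$, where $W$ is multiplication by $(3/2)^d-3\cdot2^ds_q^2$. Let
$X_i$ be multiplication by $2\cos2k_in_i$. Then
$X_is_p=s_{p+2q_ie_i}+s_{p-2q_ie_i}$, so $X_i$ is a symmetric integer
matrix. Since $4\sin^2k_in_i=2-2\cos2k_in_i$, we have
\begin{equation}
 W=3\cdot2^{-d}\,T,\qquad T=3^{d-1}-\prod_{i=1}^d(2-X_i).
\end{equation}
Consider two conditions on the seed:
\begin{itemize}
\item[(A)] $\omega_{(2m+1)q}\ne\omega_q$ for all nonzero $m\in\{0,1\}^d$.
\item[(B)] If $p,p'\in Z$ and $p'=[p+2mq]$ with $m\in\{-1,1\}^d$, then
$p=q$.
\end{itemize}
From $4\sin^3x=3\sin x-\sin3x$ we see that (A) implies
\begin{equation}\label{cube}
 s_q^3=(3/4)^ds_q+(\text{modes outside }Z).
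\end{equation}

\begin{lemma}\label{parity}
If (A) and (B) hold, then $\det T_{YY}$ is a nonzero integer for every
nonempty $Y\subset Z$. Here $T_{YY}$ is the restriction of $T$ to the
modes in $Y$.
\end{lemma}

\noindent{\it Proof.} By (\ref{cube}) and the symmetry of $T$, the seed
is not coupled to the other modes of $Z$, and $T_{qq}=-2\cdot3^{d-1}$.
Modulo two we have $T\equiv1+X_1\cdots X_d$, where
\[
 X_1\cdots X_d\,s_p=\sum_{m\in\{-1,1\}^d}s_{p+2mq}.
\]
For $p\in Z\setminus\{q\}$, condition (B) says that this sum has no
component in $Z$. The restriction of $T$ to $Y\setminus\{q\}$ is
therefore the identity modulo two, and its determinant is odd.
$\square$

\subsection{Continuation}

Assume (A) and (B). Write $u=v+gy$, where $v$ is a combination of modes
in $Z$ and $y$ a combination of the other modes, and put
$\Omega=\omega_q-g\nu$. After division by $g$, equation (\ref{stat})
becomes
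\begin{equation}\label{divided}
 Dy+\nu u-2^du^3=0,\qquad\sum_pu_p^2=1 .
\end{equation}
By (\ref{cube}), a solution at $g=0$ is $v=s_q$, $\nu=(3/2)^d$,
$y=2^dD^{-1}(s_q^3-(3/4)^ds_q)$. A vector $(v',y',\nu')$ in the kernel
of the Jacobian at this point satisfies
\[
 Dy'+Wv'+\nu's_q=0,\qquad v'_q=0 .
\]
Projecting on $Z\setminus\{q\}$ and using Lemma \ref{parity}, we get
$v'=0$. It follows that $\nu'=0$ and $y'=0$. The implicit function
theorem now gives an analytic family of solutions.

Conversely, take any solution with $g\ne0$ and $u$ close to $s_q$. The
$q$-component of (\ref{divided}) gives $\nu=2^d(u^3)_q/u_q$, and the
components outside $Z$ then give $y$. Both are close to the values
above, so the solution belongs to the family.

To prove Theorem \ref{weak}(a) it remains to check (A) and (B) when all
$\cos k_i$ have the same sign. Condition (A) follows from
\begin{equation}\label{divisor}
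 \omega_{(2m+1)q}-\omega_q=8\sum_{i:\,m_i=1}\sin^2k_i\cos k_i,
 \qquad m\in\{0,1\}^d .
\end{equation}
For (B), put $c_i=\pi p_i/L+m_ik_i$. Then
\[
 0=\omega_p+\omega_{p'}-2\omega_q=4\sum_i(1-\cos c_i)\cos k_i .
\]
Hence $\cos c_i=1$ for every $i$, which means $p=q$.

\subsection{Modes which do not continue}

In the case (b) we have $k_1+k_2=\pi$. By the restrictions on $j$, the
mode $p=[3q]$ exists and differs from $q$ in both components. Therefore
$(s_q^3)_p=\pm1/16$, while $\omega_p=0=\omega_q$. Suppose that solutions
with $g\ne0$ converge to $s_q$. The $q$-component of (\ref{divided})
shows that $\nu$ stays bounded. The $p$-component reads
$\nu u_p=4(u^3)_p$, and in the limit it gives $0=\pm1/4$. This
contradiction completes the proof of Theorem \ref{weak}.

\section{Resonances in normal mode space}
\label{resonances}

From now on $N$ is large, and $C$ denotes positive constants which
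depend only on $d$ and $\eta$. We put
\[
 \ell=\ln N,\qquad K=\lceil\ell^5\rceil,\qquad r=d!\,(2d)^d .
\]

\begin{proposition}\label{typical}
There are $a_0,\lambda\ge1$, depending only on $d$, such that with
$\delta=\ell^{-a_0}$ all but $N^d/\ell$ seeds have the following
properties.
\begin{itemize}
\item[(T1)] $|D_p|\ge\delta$ whenever $1\le\rho(p)\le K$.
\item[(T2)] Every ball $\{p':\rho(p,p')\le K\}$ contains at most $r$
modes with $|D_{p'}|<\delta$.
\item[(T3)] $|D_p|\ge N^{-\lambda}$ unless $p$ is a permutation of $q$.
\item[(T4)] Conditions (A) and (B) hold, and $c\cdot q\not\equiv0
\pmod{2L}$ for all $c\in\mathbb Z^d$ with $0<|c|\le6$.
\end{itemize}
\end{proposition}

We call such seeds typical. The rest of this section proves the
proposition.

\subsection{Excluding small values of sparse polynomials}

We use Theorem 1 of Lawton \cite{Lawton}: if a monic polynomial has
$n\ge2$ nonzero coefficients, then the subset of the unit circle where
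its modulus is at most $\varepsilon$ has measure at most
$C_n\varepsilon^{1/(n-1)}$.

This extends to a nonzero Laurent polynomial $P(z_1,\dots,z_d)$ with
integer coefficients and at most $n$ terms. For $\varepsilon<1$, the
subset of the unit torus where $|P|\le\varepsilon$ has measure at most
$C'\varepsilon^\alpha$, with $C'$ and $\alpha>0$ depending only on $d$
and $n$. Indeed, let $P_0$ be the leading coefficient of $P$ in $z_d$.
The set where $|P_0|\le\sqrt\varepsilon$ is bounded by induction on
$d$. Off that set, Lawton's theorem applies to $P/P_0$ in the variable
$z_d$.

Put $n_0=(2d+1)!$ and consider three families of polynomials:
\begin{itemize}
\item[(i)] $\sum_i\big(z_i^{2m_i+1}+z_i^{-2m_i-1}-z_i-z_i^{-1}\big)$, for
nonzero $m\in\{0,\dots,K\}^d$.
\item[(ii)] For a nonempty $I\subset\{1,\dots,d\}$, take $2|I|+1$ vectors
$m\in\mathbb Z^d$ with $|m|\le K$, whose $i$-th components are pairwise
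distinct for each $i\in I$. Form the determinant of the square matrix
with rows $\big(1,(z_i^{2m_i},z_i^{-2m_i})_{i\in I}\big)$.
\item[(iii)] $z_1^{c_1}\cdots z_d^{c_d}-1$, for $0<|c|\le6$.
\end{itemize}
None of them vanishes identically. For (ii), expand along the two
columns which contain a given $z_i$. The highest power of $z_i$ comes
from exactly one pair of rows, those with the largest and the smallest
$m_i$. Up to sign, its coefficient is a determinant of the same type for
$I\setminus\{i\}$. Induction ends with the $1\times1$ determinant $1$.

There are at most $CK^{d(2d+1)}$ such polynomials. Each is a sum of at
most $n_0$ monomials with coefficients $\pm1$ and degree at most $CK$.
Evaluate them at $z_i=e^{ik_i}$. The cubes of side $\pi/L$ centred at
the possible vectors $k$ do not overlap, and on each cube a polynomial
varies by at most $CK/L$. Hence the number of seeds for which one of
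the polynomials has modulus at most $n_0\delta$ is bounded by
\[
 CL^dK^{d(2d+1)}(\delta+K/L)^\alpha .
\]
We choose $a_0\ge1$ with $a_0\alpha>5d(2d+1)+2$. The bound is then less
than $N^d/(2\ell)$, and we discard these seeds. Family (i) gives (T1)
and (A). Family (iii) gives the last part of (T4).

\subsection{The number of resonant modes in a ball}

Suppose that (T2) fails in the ball around $p$. Then there are more
than $r$ distinct vectors $m$ with $|m|\le K$ and
$|\omega_{p+2mq}-\omega_q|<\delta$. Identify each $m$ with the
$d$-element set $\{(i,m_i)\}$. The sunflower lemma \cite{ER} states that
among more than $d!\,(n-1)^d$ distinct sets of size $d$ there are $n$
sets with all pairwise intersections equal. We thus find $2d+1$ of our
vectors such that each component is either common to all of them or
takes pairwise distinct values.

Let $I\ne\emptyset$ be the set of components of the second kind, and
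keep $2|I|+1$ of the vectors. With $\theta_i=\pi p_i/L$, they satisfy
\[
 \omega_{p+2mq}-\omega_q=c_0-\sum_{i\in I}
 \big(e^{i\theta_i}z_i^{2m_i}+e^{-i\theta_i}z_i^{-2m_i}\big),
\]
where $c_0$ does not depend on $m$. So a matrix of type (ii) maps the
vector $\big(c_0,(-e^{i\theta_i},-e^{-i\theta_i})_{i\in I}\big)$ to a
vector with entries smaller than $\delta$. Apply Cramer's rule to a
component of modulus one. It shows that the determinant has modulus at
most $n_0\delta$, which has been excluded. This proves (T2).

\subsection{The gap around the seed frequency}

The difference $D_p$ is a sum of $4d$ roots of unity. A polynomial
lower bound for all nonzero sums of a fixed length is only conjectured
(see Refs.~\cite{Habegger,Cheng}). We need a bound for most seeds only.

For $X\subset\mathbb R^n$, let $X^{\rm alg}$ be the union of the
connected semialgebraic subsets of $X$ of positive dimension. We use
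the following case of Theorem 2 of Habegger \cite{Habegger}, who also
applied it to small sums of roots of unity.

\begin{quote}
Let $X$ be the zero set in $[0,1]^n$ of a real analytic function on
$\mathbb R^n$. There are $c\ge1$ and $\vartheta\in(0,1]$ such that, for
all $\gamma\ge1/\vartheta$ and $M\ge1$, at most $cM^{1/2}$ rational
points of height at most $M$ lie within $M^{-\gamma}$ of $X$ but not
within $M^{-\vartheta\gamma}$ of $X^{\rm alg}$.
\end{quote}

\begin{lemma}\label{sums}
For each $n$ there are $\lambda_n\ge1$ and $C_n$ with the following
property. For every $M\ge2$ there is a set $\mathcal E$ of at most
$C_nM^{1/2}$ $M$-th roots of unity, such that any sum of at most $n$
$M$-th roots of unity with modulus below $M^{-\lambda_n}$ splits into
blocks for which
\begin{itemize}
\item each block has a sum of modulus below $1/M$, and
\item the ratio of any two terms of a block lies in $\mathcal E$.
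\end{itemize}
\end{lemma}

\noindent{\it Proof.} For $n=1$ there is no such sum. Let $n\ge2$. We
take $\lambda_n\ge\lambda_{n-1}$ and enlarge the set obtained for $n-1$,
so only sums of exactly $n$ terms need attention. Put
\[
 f(x)=1+\sum_{j=1}^{n-1}e^{2\pi ix_j},\qquad
 X=\{x\in[0,1]^{n-1}:|f(x)|^2=0\}\ne\emptyset .
\]

At every point of $X^{\rm alg}$ some proper nonempty subsum of $f$
vanishes. To see this, use curve selection to write the point as the
limit of a nonconstant analytic semialgebraic arc in $X$. Along the arc
the exponents are algebraic functions. Exponentials of algebraic
functions with pairwise nonconstant differences are linearly
independent over $\mathbb C$, by a special case of Ax's theorem
\cite{Ax}. Group the $n$ terms of $f$ according to their exponents
modulo constants. Each group must sum to zero. There are at least two
groups, because the arc is not constant and one exponent is zero. The
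subsums still vanish at the limit point.

Now divide a small sum by its last term. It becomes $f(x)$, with $x$
rational of height at most $M$. Fix $\gamma\ge1/\vartheta$ so large that
$2\pi nM^{-\vartheta\gamma}<\frac12M^{-\lambda_{n-1}}$ for all $M\ge2$.
The {\L}ojasiewicz inequality gives
${\rm dist}(x,X)\le C'|f(x)|^\beta$ on the cube, for some
$C',\beta>0$. We can therefore choose $\lambda_n\ge\lambda_{n-1}+1$ such
that $|f(x)|<M^{-\lambda_n}$ implies ${\rm dist}(x,X)<M^{-\gamma}$.

By Habegger's theorem there are two cases. In the first, $x$ is one of
at most $cM^{1/2}$ points. We then use a single block, and add the at
most $n^2$ ratios of its terms to $\mathcal E$. In the second, $x$ is
within $M^{-\vartheta\gamma}$ of $X^{\rm alg}$. Then a proper subsum and
its complement both have modulus below $M^{-\lambda_{n-1}}$, and the
induction hypothesis applies to each. $\square$

\medskip
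We apply the lemma with $n=4d$ and $M=2L$ to
\[
 -D_p=\sum_i(w_i+w_i^{-1})+\sum_i(-z_i-z_i^{-1}),\qquad
 w_i=e^{i\pi p_i/L},\quad z_i=e^{ik_i}.
\]
All terms are $M$-th roots of unity, since $M$ is even. Discard the
seeds for which the ratio of two of the $2d$ terms $-z_i^{\pm1}$ lies in
$\mathcal E$. These ratios are $z_i^{\pm2}$ and $z_i^{\pm1}z_j^{\pm1}$
with $i\ne j$, so at most $CN^{d-1/2}<N^d/(2\ell)$ seeds are lost.

For a remaining seed, suppose that $|D_p|<M^{-\lambda_{4d}}$. The $2d$
terms $-z_i^{\pm1}$ lie in different blocks. Every block has at least two
terms, and there are $4d$ terms in all. Hence every block is a pair
$\{w_j^{\pm1},-z_i^{\pm1}\}$. Distinct $M$-th roots of unity differ by
more than $1/M$, so each pair cancels exactly. Thus $p$ is a
permutation of $q$, and (T3) holds with $\lambda=2\lambda_{4d}$.

It remains to verify (B). By (T3), the modes $p,p'$ in (B) have
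components $p_i=q_{\sigma(i)}$ and $p_i'=q_{\sigma'(i)}$ for some
permutations $\sigma,\sigma'$. Then
\[
 q_{\sigma'(i)}\equiv\pm(q_{\sigma(i)}+2m_iq_i)\pmod{2L}.
\]
Family (iii) forces this to be an identity between linear forms in $q$.
If $\sigma(i)\ne i$, the right side involves two variables and the left
side only one. So $\sigma$ is the identity and $p=q$. Proposition
\ref{typical} is proved.

\section{Perturbation theory for the $q$-breather profile}
\label{perturbation}

Fix a typical seed. By (T4) and section \ref{existence}, it satisfies
the last assertion of Theorem \ref{main}. From here on we use only the
modes with $\rho(p)<\infty$. For $\tau\ge1$ define norms of vectors and
matrices by
\[
 \|u\|_\tau=\sum_p|u_p|\,\tau^{\rho(p)},\qquad
 \|A\|_\tau=\max_{p'}\sum_p|A_{pp'}|\,\tau^{\rho(p,p')}.
\]
The triangle inequality gives $\|Au\|_\tau\le\|A\|_\tau\|u\|_\tau$ and
$\|AA'\|_\tau\le\|A\|_\tau\|A'\|_\tau$.

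A product $s_ps_{p'}$ is an average of functions
$\pm\prod_i\cos2m_ik_in_i$ with $|m|\le\rho(p)+\rho(p')+1$.
Multiplication by such a function maps $s_j$ to an average of vectors
$\pm s_{j+2\tilde mq}$ with $\tilde m_i=\pm m_i$. Its matrix norm is
therefore at most $\tau^{|m|}$. It follows that our space of modes is
closed under triple products, and that
\begin{equation}\label{product}
 \|\text{multiplication by }uv\|_\tau\le\tau\|u\|_\tau\|v\|_\tau .
\end{equation}

We call a pair $(g,\tau)$ admissible if $g\in\mathbb C$, $\tau\ge1$ and
$|g|\tau\le2\delta^2$.

\begin{lemma}\label{approx}
There are analytic functions $U(g)$ and $\nu(g)$ on $|g|\le2\delta^2$,
real for real $g$, such that $\sum_pU_p^2=1$ and, for admissible pairs,
\begin{equation}\label{Ubound}
 \|U-s_q\|_\tau\le C|g|\tau/\delta,\qquad|\nu-(3/2)^d|\le C|g|/\delta .
\end{equation}
The residual $F=(D+g\nu)U-2^dgU^3$ satisfies
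\begin{equation}\label{residual}
 \|F\|_\tau\le(\tau/\tau_1)^K
 \quad\text{if }1\le\tau\le\tau_1\text{ and }(g,\tau_1)
 \text{ is admissible}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $\Pi$ be the projection on the modes with
$1\le\rho(p)\le K$. For $y=\Pi y$ with $\|y\|_\tau\le1/2$, put
\[
 U=\Big(1-\sum_py_p^2\Big)^{1/2}s_q+y,\qquad\nu=2^d(U^3)_q/U_q .
\]
Then $F_q=0$, and the equation $\Pi F=0$ reads
\begin{equation}\label{fixed}
 y=gD^{-1}\big(2^d\Pi U^3-\nu y\big).
\end{equation}
By (T1) and (\ref{product}), the size and the Lipschitz constant of the
right side are at most $C|g|\tau/\delta\le C\delta$. So there is a
unique fixed point. It does not depend on $\tau$, since all the balls
lie in the one with $\tau=1$. The iterates of $y=0$ are analytic in $g$
and converge uniformly. The first bound in (\ref{Ubound}) follows, and
the second follows from the first with $\tau=1$ and from (\ref{cube}).

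The residual is the part of $-2^dgU^3$ on the modes with $\rho(p)>K$.
Hence $\|F\|_\tau\le(\tau/\tau_1)^KC|g|\tau_1$, and
$C|g|\tau_1\le1$. $\square$

\medskip
Inserting (\ref{Ubound}) into (\ref{fixed}) also gives
\begin{equation}\label{firstorder}
 \big\|\,y-2^dgD^{-1}\Pi s_q^3\,\big\|_1\le C|g|^2/\delta^2 .
\end{equation}

\section{$q$-breathers in large lattices: proof of the main result}
\label{large}

We set $a=4a_0/\eta$ and $g_*=\ell^{-a}=\delta^{4/\eta}$. To correct the
approximate solution we must invert the Jacobian
\[
 J=D+V,\qquad V=g\nu-3\cdot2^dgU^2 .
\]
By (\ref{product}) and (\ref{Ubound}), for admissible pairs,
\[
 \|V\|_\tau\le C|g|\tau,\qquad\|V-gW\|_1\le C|g|^2/\delta .
\]

\subsection{Reduction to clusters of resonant modes}

Let $S=\{p:|D_p|<\delta\}$ be the set of resonant modes, and let $S'$ be
its complement. Since $\|V\|_\tau\le C\delta^2$, the Neumann series
shows that $G=(J_{S'S'})^{-1}$ exists, is analytic in $g$, and satisfies
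$\|G\|_\tau\le2/\delta$. The Schur complement
$Q=J_{SS}-V_{SS'}GV_{S'S}$ then obeys
\begin{equation}\label{Q}
 \|Q-D_{SS}\|_\tau\le C\delta^2,\qquad
 \|Q-D_{SS}-gW_{SS}\|_1\le C|g|^2/\delta .
\end{equation}
If $Q$ is invertible, the block inversion formula gives
\begin{equation}\label{schur}
 \|J^{-1}\|_\tau\le2/\delta+4\|Q^{-1}\|_\tau .
\end{equation}

Put $R=\lceil\ell^4\rceil$, $h=2/\eta$ and $R_1=(h+1)^rR$. For large $N$
we have $R_1\le K$. Call a nonempty set $Y\subset S$ isolated if
\begin{equation}\label{isolated}
 \rho(Y,S\setminus Y)>h\,(\diam Y+R).
\end{equation}

Every $p\in S$ lies in an isolated set of diameter at most $R_1$. Start
from $\{p\}$, and add a nearest point of $S$ as long as
(\ref{isolated}) fails. Each step multiplies $\diam Y+R$ by at most
$h+1$. After $r$ steps there would be $r+1$ resonant modes within
distance $R_1$ of $p$. This contradicts (T2), so the process stops
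earlier.

Two isolated sets which intersect are nested. Otherwise (\ref{isolated})
would make the diameter of each larger than that of the other. The
maximal sets among the isolated sets of diameter at most $R_1$
therefore partition $S$. We call them clusters. They do not depend on
$g$, and by (T2) each has at most $r$ elements.

\subsection{The excluded values of the nonlinearity}

For a cluster $Y$ let $f_Y(g)=\det Q_{YY}(g)$. By (\ref{Q}), the moduli
of the entries of each column of $Q_{YY}$ sum to at most one. So
$|f_Y|\le1$ on the disc $|g|\le2\delta^2$, and all cofactors are bounded
by one as well.

We first bound $f_Y$ from below at the very small value
$g_0=N^{-\lambda-1}$. Split $Y$ into $Y_0=Y\cap Z$ and
$Y_1=Y\setminus Z$. By (T3), $|D_p|\ge N^{-\lambda}$ on $Y_1$. Divide
the $p$-th column of $Q_{YY}(g_0)$ by $g_0$ if $p\in Y_0$, and by $D_p$
if $p\in Y_1$. By (\ref{Q}) the result is
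\[
 \begin{pmatrix}W_{Y_0Y_0}&0\\W_{Y_1Y_0}&1\end{pmatrix}
 +O\!\left(\frac1N+\frac{g_0}\delta\right).
\]
This matrix has bounded size and bounded entries. By Lemma
\ref{parity}, $|\det W_{Y_0Y_0}|\ge(3\cdot2^{-d})^{|Y_0|}$, where an
empty determinant is one. Consequently
\begin{equation}\label{start}
 |f_Y(g_0)|\ge N^{-C}.
\end{equation}

Analyticity carries this bound to the much larger scale $g_*$. We use
Cartan's estimate in the form of Ref.~\cite{Levin}, Chapter I, Theorem
11.

\begin{quote}
Let $f$ be analytic for $|z|\le2e\varrho$, with $f(0)=1$ and
$|f|\le A$, and let $0<\varepsilon<1$. Then
$\ln|f(z)|\ge-\big(2+\ln\frac{3e}{2\varepsilon}\big)\ln A$ for
$|z|\le\varrho$, outside a family of discs whose radii sum to at most
$4\varepsilon\varrho$.
\end{quote}

Take $f(z)=f_Y(g_0+z)/f_Y(g_0)$, $\varrho=2g_*$ and
$\varepsilon=e^{-2\ell^2}$. This is allowed because
$g_0+4eg_*\le\delta^2$, and (\ref{start}) gives $A=N^C$. Let $E_q$
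consist of $0$ and of the real values of $g$ excluded for some cluster.
There are at most $N^d$ clusters, so the measure of $E_q$ is at most
$16N^dg_*e^{-2\ell^2}\le N^{-\ln N}$. For real $g\notin E_q$ with
$|g|\le g_*$ we obtain
\begin{equation}\label{detbound}
 |f_Y(g)|\ge e^{-C\ell^3}\quad\text{for all clusters }Y .
\end{equation}

\subsection{Inversion of the Jacobian}

Fix such a value of $g$, and put
\[
 \tau=|g|^{-1+\eta},\qquad\tau_1=|g|^{-1+\eta/2},\qquad
 x=(\tau/\tau_1)^K=|g|^{\eta K/2}.
\]
Then $x\le e^{-\ell^5}$ for large $N$. To adjust the norm later, we let
the nonlinearity $g'$ vary in the real interval
\[
 \Gamma=\{g':|g'-g|\le|g|x^{1/4}\},
\]
while $\tau$, $\tau_1$ and $x$ stay fixed. Since
$|g|\tau_1=|g|^{\eta/2}\le\delta^2$, the pairs $(g',\tau_1)$ are
admissible. Cauchy's estimate gives $|f_Y'|\le\delta^{-2}$ on $\Gamma$.
So (\ref{detbound}) holds on all of $\Gamma$, with a larger $C$. All
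matrices below are taken at $g'$.

Let $Q_0$ be the block diagonal matrix with blocks $Q_{YY}$. Cramer's
rule and $\tau\le1/|g|$ give
\begin{equation}\label{blockinv}
 \|Q_{YY}^{-1}\|_\tau\le e^{C\ell^3}|g|^{-\diam Y}.
\end{equation}
Now consider a column of $Q-Q_0$ with index $p'\in Y$. Its nonzero
entries lie at a distance greater than $h(\diam Y+R)$ from $p'$. Using
(\ref{Q}) with the weight $\tau_1$, we get
\[
 \sum_{p\notin Y}|Q_{pp'}|\,\tau^{\rho(p,p')}
 \le(\tau/\tau_1)^{h(\diam Y+R)}=|g|^{\diam Y+R}.
\]
The diameter cancels against the one in (\ref{blockinv}), cluster by
cluster, and so
\[
 \|(Q-Q_0)Q_0^{-1}\|_\tau\le e^{C\ell^3}|g|^R\le\tfrac12 .
\]
Thus $Q$ is invertible, with $\|Q^{-1}\|_\tau\le2e^{C\ell^3}|g|^{-R_1}$.
Both $K/R_1$ and $K/\ell^3$ tend to infinity with $N$. Therefore
(\ref{schur}) yields
\begin{equation}\label{inverse}
 \|J^{-1}\|_\tau\le|g|^{-\eta K/8}=x^{-1/4}\qquad\text{on }\Gamma .
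\end{equation}

\subsection{The exact solution}

For $g'\in\Gamma$ put $\Omega=\omega_q-g'\nu(g')$ and $u=U(g')+v$. The
equation $(H-\Omega)u=2^dg'u^3$ is equivalent to
\begin{equation}\label{newton}
 v=J^{-1}\big(-F+2^dg'(3Uv^2+v^3)\big).
\end{equation}
By (\ref{residual}), $\|F\|_\tau\le x$. On the ball of real vectors with
$\|v\|_\tau\le x^{1/2}$, the bounds (\ref{product}) and (\ref{inverse})
show that the right side of (\ref{newton}) has norm at most $Cx^{3/4}$
and Lipschitz constant at most $Cx^{1/4}$. Hence (\ref{newton}) has a
unique solution in this ball, and it depends continuously on $g'$.

This solution has $\kappa(g')=\sum_pu_p^2=1+O(x^{1/2})$. The normalized
function $u/\sqrt\kappa$ solves (\ref{stat}) with the nonlinearity
$g'\kappa(g')$. That number differs from $g'$ by at most $C|g|x^{1/2}$,
which is less than half the length of $\Gamma$. By the intermediate
value theorem, $g'\kappa(g')=g$ for some $g'\in\Gamma$. We have found an
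exact solution at the prescribed value of $g$.

Finally we check the estimates, using $|g|^\eta\le\delta^4$. By
(\ref{Ubound}), the sum in (\ref{loc}) is at most
\[
 C|g|\tau/\delta+Cx^{1/2}=C|g|^\eta/\delta+Cx^{1/2}\le1 .
\]
The error in the frequency is at most
$C|g|^2/\delta+C|g|x^{1/4}\le|g|^{2-\eta}$.

By (T4), the modes $[(2m+1)q]$ with $m\in\{0,1\}^d$ exist and are
distinct. For $p=[q+2q_ie_i]$ this gives
$|(s_q^3)_p|=\frac14(3/4)^{d-1}$, and (\ref{divisor}) gives
$D_p=8\sin^2k_i\cos k_i$. Formula (\ref{third}) now follows from
(\ref{firstorder}), because the error $C|g|^2/\delta^2+Cx^{1/4}$ is at
most $|g|^{2-\eta}$. Theorem \ref{main} is proved.

\section{Discussion}
\label{discussion}

\subsection{Comparison with the earlier results}

The existence proof of Ref.~\cite{MFKI} covers a fraction of at most
$N^{1-d}$ of the modes, in an unspecified range of nonlinearity. Theorem
\ref{main} covers a fraction which tends to one, in a range which
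shrinks only as a power of $\ln N$. It also replaces the formal
localization estimate by a bound on every mode of an exact solution.
The bound includes the distant modes whose frequencies are arbitrarily
close to $\Omega$.

Formula (\ref{third}) depends on intensive quantities only. Its
denominator vanishes at $k_i=0$, $\pi/2$ and $\pi$, the places where
Ref.~\cite{MFKI} found the perturbation theory to be singular. For
$d=1$ and small $k$, its leading term reduces to the decay factor
$|\mu|b/(16k^2)$ obtained there.

Theorem \ref{weak}(a) supplies the missing weak-nonlinearity proof for
the degenerate single-mode seeds near the band edges. An example is the
mode $(3,2)$ with $N=32$, computed in Ref.~\cite{MFKI}. Part (b) shows
that some condition on the seed is needed.

\subsection{Limits of the result}

The threshold $(\ln N)^{-a}$ is not independent of $N$. The exponent
$a$ which the proof gives is large, and we have no explicit value for
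$N_0$, which depends on the constants in Habegger's theorem. Seeds with
fixed $q$ and $N\to\infty$ violate (T1), so Theorem \ref{main} says
nothing about delocalization at the band edge. We do not claim that the
solutions on different sides of an excluded interval lie on one
connected branch.

\subsection{Open questions}

The main question is whether the logarithm can be removed. It enters
because the clusters have to be separated by a power of $\ln N$, so that
their mutual coupling is smaller than the determinants in
(\ref{detbound}). At fixed $g$, clusters would have to be analysed on a
whole sequence of scales.

A second question is the stability of these solutions, which we have
not studied.

Third, the multi-mode and vortex $q$-breathers of Ref.~\cite{MFKI} have
a larger network of harmonics. It would be interesting to know whether
they also exist up to inverse logarithmic norm densities.

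\end{document}
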